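\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Egn}{\mathbb{E}_{\rm WP}^{g,n}}
\newcommand{\Probgn}{\mathrm{Prob}_{\rm WP}^{g,n}}
\DeclareMathOperator{\SpG}{SpG}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{def*}{Definition}

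\begin{document}

\title[Spectral gaps by extrapolation]{Spectral gaps for random hyperbolic
surfaces with cusps by extrapolation in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He, Wu and Xue that a Weil-Petersson random surface of large genus $g$ with $n=O(g^\alpha)$ cusps, $\alpha<\frac12$, has spectral gap greater than $\frac14-\big(\frac{1}{6(1-\alpha)}\big)^2-\epsilon$. The proof reaches $\frac14-\epsilon$ and covers closed surfaces too. It uses an expansion of the averaged trace formula to one fixed order. Apart from the leading one, no coefficient is computed. The coefficients are bounded by extrapolating from random surfaces whose genus is a small power of $g$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complete hyperbolic surface $X$ of finite area, with genus $g$ and $n\geq0$ cusps. Below $\frac14$, the spectrum of its Laplacian consists of finitely many eigenvalues, the smallest being the simple eigenvalue $0$. We write $N_\epsilon(X)$ for the number of eigenvalues in $(0,\frac14-\epsilon]$, counted with multiplicity. The \emph{spectral gap} $\SpG(X)$ is the smallest eigenvalue in $(0,\frac14)$, or $\frac14$ if there is none. We draw $X$ from the moduli space $\M_{g,n}$ according to the normalized Weil-Petersson volume, and denote probability and expectation by $\Probgn$ and $\Egn$.

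For closed surfaces, Mirzakhani \cite{Mir13} proved that the gap stays above a positive constant with probability tending to $1$ as $g\to\infty$. Wu-Xue \cite{WX22} and Lipnowski-Wright \cite{LW24} obtained $\frac3{16}-\epsilon$. Anantharaman-Monk obtained $\frac29-\epsilon$ \cite{AM26} and then $\frac14-\epsilon$ \cite{AM23,AM25}. Hide-Macera-Thomas \cite{HMT25} found a second proof of the last bound, with a polynomial rate.

For $n=O(g^\alpha)$ with $\alpha<\frac12$, Hide \cite{Hid23} proved the bound $\frac14-(\frac{1+2\alpha}4)^2-\epsilon$. Shen-Wu \cite{SW22} obtained a uniform gap for $n=o(\sqrt g)$, and showed that none exists for $\sqrt g\ll n\ll g$. He-Wu-Xue then proved the following.

\begin{theorem}[\cite{HWX26}]\label{thm HWX}
Let $\alpha\in[0,\frac12)$ and $n=O(g^\alpha)$. For every $\epsilon>0$,
\[
\lim_{g\to\infty}\Probgn\left(\SpG(X)>\frac14-\left(\frac1{6(1-\alpha)}\right)^2-\epsilon\right)=1.
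\]
\end{theorem}

Their proof computes the term of order $\frac1g$ in the averaged trace formula, exhibits a cancellation between simple and non-simple geodesics, and discards exceptional surfaces by inclusion-exclusion. Huang \cite{Hua26} and He-Hide-Macera-Thomas-Wu-Zhang \cite{HHMTWZ26} have since reached $\frac14-\epsilon$ for all $n=o(\sqrt g)$; see also \cite{WLQ26}. These two proofs rest on the volume expansions of \cite{HMT25}, whose errors are controlled uniformly in the order of the expansion.

This paper gives a proof of Theorem \ref{thm HWX} that needs none of these ingredients and no earlier spectral gap result. It yields a stronger statement.

\begin{theorem}\label{thm main}
Let $\alpha\in[0,\frac12)$ and $0\le n=O(g^\alpha)$. For every $\epsilon\in(0,\frac14)$ and $\eta>0$, as $g\to\infty$,
\[
\Egn[N_\epsilon]=O\left(g^{\eta}\cdot\frac{(n+1)^2}{g}\right).
\]
In particular, $\Probgn\big(\SpG(X)>\frac14-\epsilon\big)\to1$.
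\end{theorem}

\noindent The contribution is the proof, since Theorem \ref{thm main} also follows from \cite{HHMTWZ26}, and for $n\geq1$ from \cite{Hua26}. We do not recover the whole range $n=o(\sqrt g)$, nor the shrinking $\epsilon$ of \cite{HMT25,HHMTWZ26}.

\vspace{2ex}
\noindent\textbf{Related Works.}
The argument borrows the following ideas.
\begin{itemize}
\item \textbf{The polynomial method.} Bounding the coefficients of an expansion through a priori bounds at other sizes is the idea of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH24}. It was extended to asymptotic expansions in \cite{MPvH25} and brought to the Weil-Petersson model in \cite{HMT25}.
\item \textbf{Cusps.} The pre-trace formula is integrated over a truncated surface in \cite{Hid23,HWX26}. The closest work to ours is \cite{Hua26}. It uses a truncated trace, a polynomial cut-off of degree about $\log g$, the polynomial dependence of the coefficients on $n$, and interpolation over auxiliary genera and cusp numbers.
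\item \textbf{Expansions of fixed order.} Section \ref{sec volumes} runs the induction of Mirzakhani-Zograf \cite{MZ15} (see also \cite{AM22}) with $n$ as a second variable. For closed surfaces, an expansion like the one in Section \ref{sec expansion} is proved in \cite{AM23}. Its leading term goes back to \cite{MP19}, and the cancellation of that term with the eigenvalue $0$ is the basis of \cite{WX22,LW24}.
\end{itemize}
What appears to be new is the observation that an expansion of \emph{fixed} order, with unspecified constants, already gives the optimal gap.

\vspace{2ex}
\noindent\textbf{Proof Sketch.}
Put $\theta=(n+1)^2/g$, and let $\Lambda_f(X)$ be the sum over closed geodesics in the trace formula, for a test function $f$ supported in $[-T,T]$. With $T\asymp\log g$, we can choose $\hat f$ to be bounded, tiny on the real line, and at least $\frac12$ at the eigenvalues in $[0,\frac14-\epsilon]$. Then $N_\epsilon$ is controlled by $\Lambda_f-\hat f(\frac\ii2)$. We prove that for every fixed $K$,
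\begin{equation}\label{eq intro}
\Egn[\Lambda_f]=\sum_{k<K}\ \sum_{\nu\le2k}c_{k,\nu}(f)\frac{n^\nu}{g^k}+O_K\big(e^{6T}\theta^K\big),\qquad c_{0,0}(f)\approx\hat f(\tfrac\ii2).
\end{equation}
The exponent $6$ does not depend on $K$. So for a large fixed $K$, formula \eqref{eq intro} remains accurate, for the same $f$, on surfaces of a much smaller genus $G=g^{\eta/3}$ with boundedly many cusps. On those surfaces, boundedness of $\hat f$ shows that the left side is $O(GT^3)$. Lagrange interpolation now gives $c_{k,\nu}(f)=O(G^{k+1}T^3)$. Back in genus $g$, the terms with $k\geq1$ therefore add up to $O(G^2T^3\theta)$, which proves the theorem.

In the polynomial method the auxiliary genus is a power of $T$. This forces $K$ to grow with $T$, so the dependence of every constant on $K$ has to be tracked. Taking $G$ exponential in $T$ removes that task, at the price of the factor $g^\eta$.

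\vspace{2ex}
\noindent\textbf{Notations.}
We write $A\prec B$ for $A=O(B)$, and $A\asymp B$ for $A\prec B\prec A$. We put $\N=\{0,1,2,\dots\}$, and $|\bx|$ denotes the sum of the entries of a vector $\bx$. Throughout,
\[
\theta=\theta(g,n)=\frac{(n+1)^2}{g}\geq\frac1g .
\]
Asymptotic estimates in $(g,n)$ are asserted for all pairs with $\theta$ small enough. The threshold and the implied constants may depend on fixed data, such as the order $K$ or a topological type. They never depend on $g$, $n$, $T$, $f$ or the variables $\bd$, $\bx$.

\vspace{2ex}
\noindent\textbf{Plan of the Paper.}
Section \ref{sec prelim} states the integration formula, and Section \ref{sec counting} contains two elementary lemmas on geodesics. Section \ref{sec volumes} expands the volumes, and Section \ref{sec trace} treats the spectral side. Formula \eqref{eq intro} is proved in Section \ref{sec expansion} and extrapolated in Section \ref{sec extrapolation}. Section \ref{sec proof} concludes.

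\section{Preliminaries}\label{sec prelim}

Let $\M_{g,n}(\bx)$ be the moduli space of hyperbolic surfaces of genus $g$ with $n$ labelled geodesic boundary components of lengths $\bx=(x_1,\dots,x_n)$, where length $0$ means a cusp. Its Weil-Petersson volume is $V_{g,n}(\bx)$, and $V_{g,n}=V_{g,n}(\mathbf 0)$. Integrals over moduli spaces are orbifold integrals, so that $V_{1,1}(x)=(x^2+4\pi^2)/48$.

Let $\Gamma=(\gamma_1,\dots,\gamma_b)$ be an ordered tuple of oriented simple closed curves on a surface of genus $g$ with $n$ punctures. Assume that they are disjoint, essential, non-peripheral and pairwise non-isotopic. Cut along $\Gamma$, and let $\M_\Gamma(\bx)$ be the product of the moduli spaces of the pieces, both copies of $\gamma_i$ having length $x_i$.

\begin{theorem}[Mirzakhani's integration formula]\label{thm integration}
For every Borel function $\Psi\geq0$ on $\bigcup_{\bx}\M_\Gamma(\bx)$,
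\[
\int_{\M_{g,n}}\sum_{\Gamma'\in\Mod_{g,n}\cdot\Gamma}\Psi(X\setminus\Gamma')\,dX=\int_{\R_+^b}\Big(\int_{\M_\Gamma(\bx)}\Psi\Big)\,x_1\cdots x_b\,d\bx .
\]
\end{theorem}

\begin{rem*}
This is \cite[Theorem 7.1]{Mir07a} when $\Psi$ depends only on $\bx$, and the proof is the same in general (compare \cite{AM23}). The left side unfolds to Teichm\"uller space modulo the stabilizer of $\Gamma$. That group is an extension of the product of the mapping class groups of the pieces by the Dehn twists along $\Gamma$. By Wolpert's formula, the twist along $\gamma_i$ then contributes the factor $x_i$. There is no symmetry factor, because the curves are ordered and oriented and the integrals are orbifold integrals.
\end{rem*}

\section{Counting geodesics in subsurfaces}\label{sec counting}

Let $\cP(X)$ be the set of oriented primitive closed geodesics of $X$, and let $\ell_\gamma$ be the length of $\gamma$. By a \emph{subsurface} we mean a connected embedded subsurface $Y\subset X$ with $\chi(Y)<0$, bounded by disjoint simple closed geodesics. It may contain cusps, and $Y=X$ is allowed.

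\begin{def*}
A non-simple $\gamma\in\cP(X)$ \emph{spans} $Y$ if $\gamma\subset Y$ and every component of $\mathring Y\setminus\gamma$ is a disc, a once-punctured disc or an annulus.
\end{def*}

This condition involves only $Y$ and $\gamma$. The subsurface spanned by $\gamma$ is the closure in $X$ of the filled subsurface used in \cite{MP19,WX22}.

\begin{lemma}\label{lem span}
Every non-simple $\gamma\in\cP(X)$ spans exactly one subsurface $Y_\gamma$, and $\ell(\partial Y_\gamma)\le2\ell_\gamma$. Moreover, for each integer $1\le m\le|\chi(Y_\gamma)|$ there is a subsurface $Y\subset X$ with $|\chi(Y)|=m$ and $\ell(\partial Y)\le2\ell_\gamma$.
\end{lemma}

\begin{proof}
View $\gamma$ as a graph whose vertices are its self-intersection points. For a connected subgraph $H$, let $N(H)$ be a regular neighborhood of $H$ together with all complementary discs, once-punctured discs and annuli. Then
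\[
\chi(N(H))=\chi(H)+D(H),
\]
where $D(H)$ is the number of components of $X\setminus H$ that are discs. If $\chi(N(H))<0$, then $\partial N(H)$ cuts $X$ into pieces of negative Euler characteristic, so $N(H)$ is isotopic to a subsurface. Its boundary curves are homotopic to closed paths in $H$ which together use each edge at most twice. So this subsurface has boundary length at most $2\ell_\gamma$.

We have $\chi(N(\gamma))<0$, since a surface with cyclic fundamental group carries no non-simple primitive geodesic. Let $Y_\gamma$ be the subsurface isotopic to $N(\gamma)$. The components of $X\setminus\gamma$ lift to convex subsets of $\HH$, so each one of negative Euler characteristic contains its convex core. Removing the interiors of these cores from $X$ leaves $Y_\gamma$. Hence $\gamma$ spans $Y_\gamma$. Conversely, suppose that $\gamma$ spans $Y$. Then the components of $X\setminus\gamma$ of negative Euler characteristic are the components of $X\setminus Y$ with collars attached. So $Y$ is isotopic to $N(\gamma)$, and $Y=Y_\gamma$.

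Finally, build $\gamma$ from a single vertex by adding one edge at a time, keeping the graph connected. Each step lowers $\chi(H)$ by at most $1$ and does not lower $D(H)$. Thus $-\chi(N(H))$ goes from $-1$ to $|\chi(Y_\gamma)|$ and rises by at most $1$ at each step. It must take the value $m$.
\end{proof}

The next bound is standard; compare \cite[Lemma 6.6.4]{Bus92}.

\begin{lemma}\label{lem count}
A finite-area hyperbolic surface $Y$, possibly with geodesic boundary, has $O(|\chi(Y)|e^T)$ non-simple primitive closed geodesics of length at most $T$. Their lengths are bounded below by an absolute constant $\mu>0$.
\end{lemma}

\begin{proof}
After doubling, we may assume that $Y$ has no boundary. Let $\mu$ be a Margulis constant. The components of the thin part are annuli, so each geodesic in question meets the thick part and has length at least $\mu$. The thick part is covered by $O(|\chi(Y)|)$ discs of radius $\mu$ with centers in the thick part. If the geodesic meets the disc centered at $z$, it is freely homotopic to a loop at $z$ of length at most $T+2\mu$. The lifts of $z$ to $\HH$ are $\mu$-separated, so there are $O(e^T)$ classes of such loops.
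\end{proof}

\section{Weil-Petersson volumes}\label{sec volumes}

Fix integers $m\geq0$, $b\geq1$ and $0\le a\le2m$. Consider the topological types of possibly disconnected surfaces $\Sigma$ such that
\begin{itemize}
\item $\Sigma$ has $b$ labelled boundary circles and $n-a$ labelled punctures, and $|\chi(\Sigma)|=2g-2+n-m$;
\item each component has non-empty boundary and negative Euler characteristic.
\end{itemize}
Let $V_\Sigma(\bx)$ be the product of the volumes of the moduli spaces of the components, with boundary lengths $\bx\in\R_+^b$. Put
\[
W_{m,b,a}(g,n;\bx)=\binom na\frac1{V_{g,n}}\sum_\Sigma V_\Sigma(\bx),
\]
which is $0$ if $n<a$. This section proves the following.

\begin{proposition}\label{prop W}
For every $K\geq1$ there are continuous functions $\omega_{k,\nu}(\bx)=O(e^{|\bx|})$, independent of $g$ and $n$, such that
\begin{equation}\label{eq W expansion}
W_{m,b,a}(g,n;\bx)=\sum_{k<K}\ \sum_{\nu\le2k}\omega_{k,\nu}(\bx)\frac{n^\nu}{g^k}+O\big(\theta^Ke^{|\bx|}\big).
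\end{equation}
Moreover,
\begin{equation}\label{eq W bound}
W_{m,b,a}(g,n;\bx)\prec(n+1)^ag^{-m}e^{|\bx|}.
\end{equation}
If $m\geq1$, then $\omega_{0,0}=0$. If $(m,b,a)=(0,2,0)$, then $\omega_{0,0}(x,x)=4x^{-2}\sinh^2\frac x2$.
\end{proposition}

\subsection{Known results}
Write the volume polynomials \cite{Mir07a} as
\begin{equation}\label{eq polynomial}
V_{g,n}(\bx)=\sum_{\bd\in\N^n}[\bd]_{g,n}\prod_{i=1}^n\frac{(x_i/2)^{2d_i}}{(2d_i+1)!}.
\end{equation}
The bracket $[\bd]_{g,n}$, usually written $[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}$, is symmetric in its entries. A list with fewer than $n$ entries is padded with zeros. The bracket is $0$ if an entry is negative or if $2g-2+n\le0$. By \cite[Section 3]{Mir13},
\begin{equation}\label{eq monotone}
0\le[\bd]_{g,n}\le[\mathbf 0]_{g,n}=V_{g,n},\qquad V_{g-1,n+4}\le V_{g,n+2}.
\end{equation}
By \cite[Theorem 1.8]{MZ15}, there is a constant $C>0$ such that
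\begin{equation}\label{eq MZ}
V_{g,n}=(C+o(1))\,\frac{(2g-3+n)!\,(4\pi^2)^{2g-3+n}}{\sqrt g}\qquad\text{as }\theta\to0 .
\end{equation}
It follows that, with no restriction on $\theta$,
\begin{equation}\label{eq upper}
V_{g,n}\prec(4\pi^2)^{2g-2+n}(2g-2+n)!\qquad\text{whenever }2g-2+n\geq1 .
\end{equation}
Indeed, the last inequality in \eqref{eq monotone} reduces this to $n\le3$, where \eqref{eq MZ} applies.

We also use three recursions, due to Liu-Xu, Do-Norbury and Mirzakhani. They are (Ia), (II) and (III) in \cite[Section 2]{MZ15}. For $g\geq2$,
\begin{equation}\label{eq I}
[1,0]_{g,n+2}=V_{g-1,n+4}+6\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{1,\dots,n\}}}[\mathbf 0]_{g_1,|I|+2}\,[\mathbf 0]_{g_2,|J|+2},
\end{equation}
\begin{equation}\label{eq II}
(2g-2+n)V_{g,n}=\frac12\sum_{l\geq1}\frac{(-1)^{l-1}l\,\pi^{2l-2}}{(2l+1)!}\,[l]_{g,n+1},
\end{equation}
and, for $n\geq1$ and with $E=\{2,\dots,n\}$,
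\begin{equation}\label{eq III}
\begin{aligned}
[\bd]_{g,n}=\sum_{l\geq0}\zeta_l\bigg(&8\sum_{i\in E}(2d_i+1)\,[d_1+d_i+l-1,\bd_{E\setminus\{i\}}]_{g,n-1}\\
+{}&16\sum_{k_1+k_2=d_1+l-2}[k_1,k_2,\bd_E]_{g-1,n+1}\\
+{}&16\sum_{k_1+k_2=d_1+l-2}\ \sum_{\substack{g_1+g_2=g\\ I\sqcup J=E}}[k_1,\bd_I]_{g_1,|I|+1}[k_2,\bd_J]_{g_2,|J|+1}\bigg).
\end{aligned}
\end{equation}
Here $\zeta_l=(1-2^{1-2l})\zeta(2l)$. With $\zeta_{-1}=0$, we have $\zeta_l-\zeta_{l-1}=O(4^{-l})$.

\subsection{Expansions in two variables}

\begin{def*}
Let $u(g,n;\bd)$ be a function with a parameter $\bd\in\N^b$, where $b\geq0$ is fixed. We write $u\in\cR_K$ if there are a constant $A$ and coefficients $c_{k,\nu}(\bd)=O((1+|\bd|)^A)$ such that
\[
u(g,n;\bd)=\sum_{k<K}\ \sum_{\nu\le2k}c_{k,\nu}(\bd)\frac{n^\nu}{g^k}+O\big((1+|\bd|)^A\theta^K\big).
\]
\end{def*}

Thus $\cR_0$ consists of the functions bounded by a polynomial in $|\bd|$. Since $n^\nu g^{-k}\le\theta^k$ for $\nu\le2k$, we have $\cR_{K+1}\subset\cR_K$. The following rules come from multiplying out and from the geometric series.
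\begin{itemize}
\item[(R1)] $\cR_K$ is closed under sums, products, and shifts $(g,n)\mapsto(g+j,n+j')$ with fixed $j\in\Z$, $j'\in\N$. If $u\in\cR_K$ does not depend on $\bd$ and $u\asymp1$, then $1/u\in\cR_K$.
\item[(R2)] If $u\in\cR_K$ and $0\le a\le2t$, then $\binom nag^{-t}u(g,n-a;\bd)$ belongs to $\cR_{K+t}$ and to $\theta^t\cR_0$. For $n<a$ this function is read as $0$, and its expansion vanishes too because of the factor $\binom na$.
\end{itemize}

For fixed $j\in\Z$ and $a,b\in\N$, put
\[
U_{j,a,b}(g,n;\bd)=g^{2j+a-b}\,\frac{[\bd]_{g-j,n+b}}{V_{g,n+a}},\qquad\bd\in\N^b .
\]
We need a disconnected version as well. Fix $m\in\Z$ and a partition $\cB$ of $\{1,\dots,b\}$ into non-empty blocks $B_1,\dots,B_r$. Put
\[
Z_{\cB,m}(g,n;\bd)=\frac{g^m}{V_{g,n}}\sum\ \prod_{i=1}^r[\bd_{B_i}]_{g_i,|B_i|+|I_i|}.
\]
The sum runs over all decompositions $\{1,\dots,n\}=I_1\sqcup\dots\sqcup I_r$ and all $g_i\geq0$ such that
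\[
m_i:=2g_i-2+|B_i|+|I_i|\geq1,\qquad m_1+\dots+m_r=M:=2g-2+n-m .
\]

\begin{lemma}\label{lem Z}
If all the functions $U_{j,a,b}$ lie in $\cR_K$, then $Z_{\cB,m}$ lies in $\cR_{K+r-1}$ and in $\theta^{r-1}\cR_0$.
\end{lemma}

\begin{proof}
Sort the terms according to the first index at which $m_i$ is largest. The $r$ cases are alike, so suppose that this index is $r$. Put $t=M-m_r\geq r-1$ and $t_0=2K+6r$. Note that $|I_i|\le m_i+1\le2m_i$.

\emph{Terms with $t<t_0$.} For large $g$, the condition that $m_r$ is largest holds automatically. There are boundedly many choices of $(g_i,|I_i|)_{i<r}$. Fix one, and put $a=\sum_{i<r}|I_i|\le2t$. Then $g_r=g-j$, where $2j+a-|B_r|=m+t$. The corresponding terms add up to a constant times
\[
\binom nag^{-t}\,U_{j,a,|B_r|}(g,n-a;\bd_{B_r})\prod_{i<r}[\bd_{B_i}]_{g_i,|B_i|+|I_i|}.
\]
The last product is bounded and does not depend on $(g,n)$. By (R2), the whole expression lies in $\cR_{K+r-1}$ and in $\theta^{r-1}\cR_0$.

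\emph{Terms with $t\geq t_0$.} By \eqref{eq MZ}, $V_{g,n}\asymp(4\pi^2)^MM!\,g^{m-3/2}$. So by \eqref{eq monotone} and \eqref{eq upper}, each term contributes $O(g^{3/2}m_1!\cdots m_r!/M!)$. Once $m_1,\dots,m_r$ are given, a term is determined by $I_1,\dots,I_{r-1}$. The number of choices of $I_i$ is at most
\[
\binom{n+m_i+1}{m_i+1}\le(n+1)\,\frac{(n+1)(n+2)\cdots(n+m_i)}{m_i!}.
\]
Hence the terms with given $m_1,\dots,m_r$ contribute
\[
\prec g^{3/2}(n+1)^{r-1}\,\frac{\prod_{i<r}(n+1)\cdots(n+m_i)}{(m_r+1)\cdots(m_r+t)}\le g^{r+1}\prod_{l=1}^t\frac{n+l}{m_r+l}.
\]
Now $m_r\geq M/r\asymp g$ and $n\le\sqrt g$. So every factor of the last product is at most $1$, and the first $t_0$ factors are $O(g^{-1/2})$. There are at most $M^{r-1}$ choices of $m_1,\dots,m_r$. The total is $O(g^{2r-t_0/2})=O(g^{-K-r})=O(\theta^{K+r})$.
\end{proof}

\begin{lemma}\label{lem U}
Every $U_{j,a,b}$ lies in $\cR_K$ for every $K$. Moreover, $U_{0,b,b}-1\in\theta\cR_0$.
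\end{lemma}

\begin{proof}
The case $K=0$ follows from \eqref{eq monotone} and \eqref{eq MZ}. Assume the first claim for $K$. Consider
\[
u_b=U_{0,b,b}=\frac{[\bd]_{g,n+b}}{V_{g,n+b}},\qquad v=\frac{gV_{g,n}}{V_{g,n+1}},\qquad w=\frac{V_{g-1,n+4}}{V_{g,n+2}}.
\]
By \eqref{eq MZ}, $v\asymp w\asymp1$. One can pass from $V_{g,n+a}$ to $V_{g-j,n+b}$ by adding a fixed number of punctures, trading handles for pairs of punctures, and removing punctures. So $U_{j,a,b}$ is a finite product of shifts of $u_b$, $v^{\pm1}$, $w^{\pm1}$ and of factors $(1+j'/g)^{\pm1}$. By (R1), it suffices to show that $u_b,v,w\in\cR_{K+1}$.

Let $b\geq1$. Apply \eqref{eq III}, with $n+b$ marked points, to $\bd$ and to $(d_1+1,d_2,\dots,d_b)$, and subtract. The result is the right side of \eqref{eq III} with $\zeta_l$ replaced by $\zeta_l-\zeta_{l-1}$. After division by $V_{g,n+b}$, the expression in parentheses is a linear combination of the following terms:
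\begin{itemize}
\item $g^{-1}U_{0,b,b-1}$, from the indices $2\le i\le b$ in the first line;
\item $ng^{-1}U_{0,b+1,b}(g,n-1;\cdot)$, from the $n$ indices $i>b$ in the first line;
\item $g^{-1}U_{1,b,b+1}$, from the second line;
\item $g^{-1}U_{0,b,0}\,Z_{\cB,1-b}$, where $\cB$ has two blocks, from the third line.
\end{itemize}
By the induction hypothesis, Lemma \ref{lem Z} and (R2), each of them lies in $\cR_{K+1}\cap\theta\cR_0$. The number of terms, their coefficients, and the parameters at which they are evaluated are bounded by a polynomial in $|\bd|+l$. Since $\zeta_l-\zeta_{l-1}=O(4^{-l})$, we may sum over $l$ and obtain
\[
u_b(g,n;\bd)-u_b(g,n;d_1+1,d_2,\dots,d_b)\in\cR_{K+1}\cap\theta\cR_0 .
\]
By symmetry the same holds in each coordinate. Adding $|\bd|$ such differences, and using $u_b(g,n;\mathbf 0)=1$, we get $u_b-1\in\cR_{K+1}\cap\theta\cR_0$. This also proves the second claim.

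Next, \eqref{eq II} reads
\[
\frac{2g-2+n}{g}\,v=\frac12\sum_{l\geq1}\frac{(-1)^{l-1}l\,\pi^{2l-2}}{(2l+1)!}\,u_1(g,n;l),
\]
so $v\in\cR_{K+1}$. Finally, with $\cB=\{\{1,2\},\{3,4\}\}$, \eqref{eq I} reads
\[
w=u_2(g,n;1,0)-6\,v(g,n)\,v(g,n+1)\,Z_{\cB,-2}(g,n;\mathbf 0).
\]
Lemma \ref{lem Z} with $r=2$ gives $Z_{\cB,-2}\in\cR_{K+1}$. So $w\in\cR_{K+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop W}]
By \eqref{eq polynomial}, the coefficient of $\prod_i(x_i/2)^{2d_i}/(2d_i+1)!$ in $W_{m,b,a}$ is
\[
\binom nag^{-m}\,U_{0,a,0}(g,n-a)\sum_{\cB}Z_{\cB,m-a}(g,n-a;\bd),
\]
where $\cB$ runs over the partitions of $\{1,\dots,b\}$. By Lemmas \ref{lem Z} and \ref{lem U} and (R2), it lies in $\cR_K$ and in $(n+1)^ag^{-m}\cR_0$. For any fixed $A$ we have $(1+|\bd|)^A\prec4^{|\bd|}$, and hence
\[
\sum_{\bd\in\N^b}(1+|\bd|)^A\prod_i\frac{(x_i/2)^{2d_i}}{(2d_i+1)!}\prec e^{|\bx|}.
\]
Summing over $\bd$ gives \eqref{eq W expansion} and \eqref{eq W bound}.

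By \eqref{eq W expansion}, $\omega_{0,0}$ is the limit of $W_{m,b,a}$ as $\theta\to0$. For $m\geq1$ this limit is $0$ by \eqref{eq W bound}. For $(m,b,a)=(0,2,0)$, the partition with two blocks contributes an element of $\theta\cR_0$ to the coefficient above. The partition with one block contributes $u_2(g-1,n;\bd)\,V_{g-1,n+2}/V_{g,n}$, which tends to $1$ by Lemma \ref{lem U} and \eqref{eq MZ}. By dominated convergence, $\omega_{0,0}(x,x)=\big(\frac{\sinh(x/2)}{x/2}\big)^2$.
\end{proof}

\section{Pre-trace inequality}\label{sec trace}

Let $T\geq1$. A \emph{test function} is a real, even, smooth function $f$ supported in $[-T,T]$. We put
\[
\hat f(r)=\int_\R f(x)e^{-\ii rx}dx,\qquad\|f\|_*=\int_\R(1+|r|)\,|\hat f(r)|\,dr\geq\|f\|_\infty ,
\]
and
\[
\Lambda_f(X)=\sum_{\gamma\in\cP(X)}\sum_{k\geq1}\frac{\ell_\gamma\,f(k\ell_\gamma)}{2\sinh(k\ell_\gamma/2)} .
\]
The spectral parameters $r$, defined by $\lambda=\frac14+r^2$, lie in $\Omega=\R\cup\ii[0,\frac12]$. We write the eigenvalues below $\frac14$ as $\lambda_j=\frac14-s_j^2$, with $\frac12=s_0>s_1\geq\dots>0$.

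\begin{lemma}\label{lem trace}
For every $X\in\M_{g,n}$ and $T\geq1$ there is a linear functional $\Tr_{X,T}$ on test functions with the following properties.
\begin{enumerate}
\item $\Tr_{X,T}(f)=\Lambda_f(X)+O\big((g+n)T^3\|f\|_*\big)$, with an absolute constant.
\item If $\hat f\geq0$ on $\Omega$, then $\Tr_{X,T}(f)\geq\sum_{j}(1-e^{-2s_jT})\hat f(\ii s_j)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=\Gamma_X\backslash\HH$. We use standard facts from \cite[Chapters 1, 7 and 10]{Iwa02}. The kernel attached to $f$ is
\[
\kappa(\rho)=\frac1{4\pi}\int_\R\hat f(r)\,P_{-\frac12+\ii r}(\cosh\rho)\,r\tanh(\pi r)\,dr ,
\]
and it vanishes for $\rho>T$. The Legendre function satisfies $|P_{-\frac12+\ii r}(\cosh\rho)|\le P_{-\frac12}(\cosh\rho)\prec(1+\rho)e^{-\rho/2}$ for real $r$. Hence
\begin{equation}\label{eq kernel}
|\kappa(\rho)|\prec\|f\|_*(1+\rho)e^{-\rho/2}.
\end{equation}
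With orthonormal $L^2$-eigenfunctions $\phi_j$ and Eisenstein series $E_{\mathfrak a}$, the pre-trace formula \cite[Theorem 7.4]{Iwa02} is
\begin{equation}\label{eq pretrace}
\sum_{\gamma\in\Gamma_X}\kappa(d(z,\gamma z))=\sum_j\hat f(r_j)|\phi_j(z)|^2+\frac1{4\pi}\sum_{\mathfrak a}\int_\R\hat f(r)\,|E_{\mathfrak a}(z,\tfrac12+\ii r)|^2dr .
\end{equation}
At each cusp, use a coordinate $z=x+\ii y$ in which the stabilizer is generated by $z\mapsto z+1$. The regions $\{y>1\}/\Z$ embed disjointly in $X$. Let $X_T$ be $X$ with the regions $\{y>e^T\}/\Z$ removed, and let $\Tr_{X,T}(f)$ be the integral of \eqref{eq pretrace} over $X_T$.

(1) The identity contributes $O((g+n)\|f\|_*)$. A ball of radius $T$ around a point with $y>e^T$ stays in $\{y>1\}$, so no hyperbolic element moves such a point by at most $T$. The hyperbolic terms may therefore be integrated over all of $X$, and Selberg's unfolding gives exactly $\Lambda_f(X)$. After unfolding, the parabolic terms are at most
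\[
n\sum_{l\neq0}\int_0^{e^T}|\kappa(\rho_l(y))|\,\frac{dy}{y^2},\qquad\text{where }\ 2\sinh\frac{\rho_l(y)}2=\frac{|l|}y .
\]
We have $e^{\rho_l(y)/2}\geq|l|/y$. So the integrand vanishes unless $y\geq e^{-T/2}$ and $|l|\le e^{3T/2}$, and by \eqref{eq kernel} it is $O(T\|f\|_*/(|l|y))$. The total is $O(nT^3\|f\|_*)$.

(2) All terms on the right side of \eqref{eq pretrace} are non-negative. So it suffices to show that a normalized eigenfunction with eigenvalue $\frac14-s^2$, $s>0$, has mass at most $e^{-2sT}$ outside $X_T$. In a cusp, each Fourier coefficient $c(y)$ is a multiple of $y^{1/2-s}$ or of $\sqrt y\,K_s(2\pi|l|y)$. As $y^sK_s(y)$ is decreasing, we have $|c(e^Ty)|\le e^{(1/2-s)T}|c(y)|$ in both cases. Therefore
\[
\int_{e^T}^\infty|c(y)|^2\frac{dy}{y^2}\le e^{-2sT}\int_1^\infty|c(y)|^2\frac{dy}{y^2}.
\]
Sum over the Fourier coefficients and the cusps.
\end{proof}

\section{The expansion of the geodesic sum}\label{sec expansion}

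\begin{proposition}\label{prop expansion}
Fix $K\geq1$. For every $T\geq1$ and every test function $f$ supported in $[-T,T]$, there are numbers $c_{k,\nu}(f)$, independent of $g$ and $n$, such that
\[
\Egn[\Lambda_f]=\sum_{k<K}\ \sum_{\nu\le2k}c_{k,\nu}(f)\frac{n^\nu}{g^k}+O\big(\|f\|_\infty e^{6T}\theta^K\big).
\]
Moreover, $c_{0,0}(f)=\hat f(\frac\ii2)+O(T\|f\|_\infty)$.
\end{proposition}

\begin{proof}
We may assume $\|f\|_\infty=1$. Write $\Lambda_f(X)=\sum_{\gamma\in\cP(X)}F(\ell_\gamma)$, where
\[
F(x)=\sum_{k\geq1}\frac{x\,f(kx)}{2\sinh(kx/2)},\qquad|F(x)|\le\frac Tx\,\mathbf 1_{x\le T}.
\]
Put $m_0=2K+3$. We take $g$ so large that $2g-2>m_0$, and split the geodesics into three classes.

\emph{Simple geodesics.} The mapping class group orbit of an oriented simple closed curve is determined by the type $\Sigma$ of the cut surface, with the two sides labelled. By Theorem \ref{thm integration}, these geodesics contribute
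\[
\int_0^TF(x)\,W_{0,2,0}(g,n;x,x)\,x\,dx .
\]
Inserting \eqref{eq W expansion} gives an expansion of the required form, with error $O(T^2e^{2T}\theta^K)$.

\emph{Non-simple geodesics with $|\chi(Y_\gamma)|<m_0$.} Consider the subsurfaces $Y$ with genus $p$, with $b\geq1$ boundary geodesics and with $a$ cusps. Put $m=2p-2+a+b\geq1$, so that $a\le m+1\le2m$. Number the boundary geodesics in one of the $b!$ ways, and orient them so that $Y$ is on the left. The orbit of the resulting tuple is determined by the set of cusps in $Y$ and the type $\Sigma$ of the complement. So for any bounded isometry invariant $\Psi(Y)$ that vanishes when $\ell(\partial Y)>2T$, Theorem \ref{thm integration} gives
\begin{equation}\label{eq subsurface}
\Egn\Big[\sum_Y\Psi(Y)\Big]=\frac1{b!}\int_{|\bx|\le2T}\Big(\int_{\M_{p,b+a}(\bx,\mathbf 0)}\Psi\Big)\,W_{m,b,a}(g,n;\bx)\,x_1\cdots x_b\,d\bx .
\end{equation}
The inner integral does not depend on $(g,n)$. It is $O(e^T\|\Psi\|_\infty)$, because $V_{p,b+a}(\bx,\mathbf 0)$ is a fixed polynomial. We take
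\[
\Psi(Y)=\mathbf 1_{\ell(\partial Y)\le2T}\sum_{\gamma\text{ spans }Y}F(\ell_\gamma).
\]
By Lemma \ref{lem span}, summing \eqref{eq subsurface} over the finitely many $(p,b,a)$ with $m<m_0$ gives exactly the contribution of this class. By Lemma \ref{lem count}, $\|\Psi\|_\infty\prec Te^T$. Inserting \eqref{eq W expansion} again gives an expansion of the required form, with error
\[
\prec Te^{2T}\cdot e^{2T}\theta^K\cdot T^{2b}\prec e^{5T}\theta^K .
\]

\emph{Non-simple geodesics with $|\chi(Y_\gamma)|\geq m_0$.} If there is one of length at most $T$, then by Lemma \ref{lem span}, $X$ has a subsurface with $|\chi(Y)|=m_0$ and $\ell(\partial Y)\le2T$. Apply \eqref{eq subsurface} with $\Psi=\mathbf 1_{\ell(\partial Y)\le2T}$, and use \eqref{eq W bound} and $n+1\le\sqrt g$. This shows that the event has probability
\[
\prec e^{4T}(n+1)^{m_0+1}g^{-m_0}\le e^{4T}g^{-K-1}.
\]
On this event, the class contributes $O(gTe^T)$ by Lemma \ref{lem count}. Its expected contribution is therefore $O(e^{6T}g^{-K})=O(e^{6T}\theta^K)$.

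It remains to find the constant term. By Proposition \ref{prop W}, only simple geodesics contribute to it, and
\begin{align*}
c_{0,0}(f)&=\int_0^TF(x)\,\frac{4\sinh^2(x/2)}{x}\,dx\\
&=\int_0^T2\sinh\frac x2\,f(x)\,dx+\sum_{k\geq2}\int_0^T\frac{2\sinh^2(x/2k)}{k\sinh(x/2)}\,f(x)\,dx .
\end{align*}
The first integral differs from $\hat f(\frac\ii2)=\int_0^T2\cosh\frac x2\,f(x)\,dx$ by at most $4$. For $k\geq2$, convexity gives $\sinh\frac x{2k}\le\frac2k\sinh\frac x4$, so the $k$-th integrand is at most $4k^{-3}$ in absolute value.
\end{proof}

\section{Extrapolation in the genus}\label{sec extrapolation}

Fix an even smooth function $\varphi\geq0$ of integral $1$, supported in $[-\frac12,\frac12]$, and put $f_0=\varphi*\varphi$. Then $f_0\geq0$ is supported in $[-1,1]$. Its transform $\hat f_0=\hat\varphi^2$ is non-negative on $\R$ and at least $1$ on $\ii\R$.

\begin{proposition}\label{prop extrapolation}
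Let $n=O(g^\alpha)$ with $\alpha\in[0,\frac12)$. Fix $A\geq1$ and $0<\eta<1-2\alpha$. Let $f$ be a test function supported in $[-T,T]$, where $1\le T\le A\log g$, and suppose that $0\le\hat f\le\hat f_0$ on $\Omega$. Then, as $g\to\infty$,
\[
\Egn[\Lambda_f]=\hat f(\tfrac\ii2)+O\big(T\|f\|_\infty+g^\eta\theta\big).
\]
\end{proposition}

\begin{proof}
Note that $\|f\|_\infty\le\|f\|_*\le\|f_0\|_*=O(1)$. We begin with a rough bound, valid for every pair $(g',n')$ with $\theta(g',n')$ small. Let $X'\in\M_{g',n'}$. Lemma \ref{lem trace}(2), applied to $f$ and to $f_0-f$, gives $0\le\Tr_{X',T}(f)\le\Tr_{X',T}(f_0)$. By Lemma \ref{lem trace}(1),
\[
|\Lambda_f(X')|\le\Lambda_{f_0}(X')+O(g'T^3).
\]
The expectation of $\Lambda_{f_0}$ is $O(1)$, by Proposition \ref{prop expansion} with both the order and the support bound equal to $1$. Hence
\begin{equation}\label{eq apriori}
\big|\mathbb E_{\rm WP}^{g',n'}[\Lambda_f]\big|\prec g'T^3 .
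\end{equation}

Now fix an integer $K\geq1+18A/\eta$, and put $G=\lceil g^{\eta/3}\rceil$. For large $g$,
\begin{equation}\label{eq choice}
e^{6T}\le G^{K-1},\qquad G\theta\le1,\qquad\text{where }\theta=\theta(g,n).
\end{equation}
With the coefficients of Proposition \ref{prop expansion}, define the polynomial
\[
Q(y,z)=\sum_{k<K}\ \sum_{\nu\le2k}\frac{c_{k,\nu}(f)}{G^k}\,y^kz^\nu .
\]
Apply Proposition \ref{prop expansion} at the pairs $(g',n')=(jG,l)$, where $1\le j\le K$ and $0\le l\le2K$. They satisfy $\theta(g',n')\prec1/G$, so by \eqref{eq choice} the error term is $O(1)$. Together with \eqref{eq apriori}, this gives
\[
Q(1/j,l)=\mathbb E_{\rm WP}^{jG,l}[\Lambda_f]+O(1)=O(GT^3).
\]
The polynomial $Q$ has degree less than $K$ in $y$ and at most $2K$ in $z$. By Lagrange interpolation in each variable, its coefficients are linear combinations of these values, with weights depending only on $K$. Therefore
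\[
|c_{k,\nu}(f)|\prec G^{k+1}T^3 .
\]
Finally, apply Proposition \ref{prop expansion} at $(g,n)$. By \eqref{eq choice},
\[
\big|\Egn[\Lambda_f]-c_{0,0}(f)\big|\prec GT^3\sum_{1\le k<K}(G\theta)^k+G^{K-1}\theta^K\prec G^2T^3\theta\prec g^\eta\theta .
\]
Since $c_{0,0}(f)=\hat f(\frac\ii2)+O(T\|f\|_\infty)$, the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{thm HWX} and \ref{thm main}}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We may assume $\eta<1-2\alpha$. Put
\[
\psi(r)=\frac{1+\cos r}{1+\cosh\frac12},\qquad\delta=\frac{\psi(\ii\sqrt\epsilon)-\psi(0)}2\in(0,1).
\]
The function $\psi$ maps $\Omega$ into $[0,1]$. It is at most $\psi(0)$ on $\R$, and at least $\psi(0)+2\delta$ on $\ii[\sqrt\epsilon,\frac12]$. Let $q=\lceil\delta^{-2}\log g\rceil$ and $T=q+1$, and consider the binomial tail
\[
B(x)=\sum_{(\psi(0)+\delta)q\le l\le q}\binom ql x^l(1-x)^{q-l}.
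\]
It takes values in $[0,1]$ on $[0,1]$. By Hoeffding's inequality \cite{Hoe63}, a binomial variable with $q$ trials exceeds its mean by $\delta q$ or more with probability at most $e^{-2\delta^2q}\le g^{-2}$, and the same holds below the mean. So $B\le g^{-2}$ on $[0,\psi(0)]$, and $B\geq1-g^{-2}$ on $[\psi(0)+2\delta,1]$.

Define $f$ by $\hat f=\hat f_0\cdot B(\psi)$. Since $B(\psi)$ is a real even trigonometric polynomial of degree at most $q$, the function $f$ is a linear combination of translates of $f_0$ by integers in $[-q,q]$. Thus $f$ is a test function supported in $[-T,T]$, and
\[
0\le\hat f\le\hat f_0\ \text{ on }\Omega,\qquad\|f\|_*\prec g^{-2},\qquad\hat f\geq\tfrac12\ \text{ on }\ii[\sqrt\epsilon,\tfrac12].
\]
For large $g$ we have $e^{-2\sqrt\epsilon T}\le\frac12$, so Lemma \ref{lem trace} gives
\[
(1-e^{-T})\hat f(\tfrac\ii2)+\frac14N_\epsilon(X)\le\Tr_{X,T}(f)=\Lambda_f(X)+O(T^3/g).
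\]
Here $e^{-T}\hat f(\frac\ii2)=O(1/g)$. Take expectations and apply Proposition \ref{prop extrapolation} with $A=2\delta^{-2}$:
\[
\Egn[N_\epsilon]\prec\frac{T^3}g+\frac T{g^2}+g^\eta\theta\prec g^\eta\theta .
\]
Finally, $g^\eta\theta\prec g^{\eta+2\alpha-1}\to0$, and $\SpG(X)\le\frac14-\epsilon$ holds exactly when $N_\epsilon(X)\geq1$. Markov's inequality gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm HWX}]
We may assume $\epsilon<\frac14$. The event in Theorem \ref{thm HWX} contains the event $\SpG(X)>\frac14-\epsilon$, whose probability tends to $1$ by Theorem \ref{thm main}.
\end{proof}

\end{document}
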